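\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Short proofs of uniqueness and increasing stability\\
for electromagnetic sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Isakov and Wang on the
recovery of divergence-free currents in the Maxwell system from boundary
data at many wave numbers. Uniqueness follows from an eigenfunction
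expansion on a torus and unique continuation at a fixed wave number. The
argument covers Lipschitz anisotropic media and does not require the
permittivity and the permeability to be proportional. Increasing stability
follows from Poynting's identity and Hadamard's three circles theorem, both
for absorbing data and for the tangential electric field. Neither proof
uses the theory of hyperbolic boundary value problems.
\end{abstract}

\section{Introduction}

This paper concerns the recovery of electric and magnetic currents in a
bounded domain from boundary values of the field they radiate, a problem
that arises in antenna design and in medical imaging. One wave number does
not suffice, because some sources do not radiate. Isakov and Wang \cite{IW}
showed that an interval of wave numbers determines a divergence-free
source, and that in a homogeneous medium the stability approaches Lipschitz
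stability as the interval grows. Our purpose is to prove both results by
simpler means.

We keep the setting of \cite{IW}. Thus $\Omega\subset\R^3$ is a bounded
domain with $C^2$ boundary and connected exterior
$\R^3\setminus\bar\Omega$, $\nu$ is its outer unit normal,
$d=\diam\Omega$, and $\|\cdot\|_{(l)}(D)$ is the norm of $H^l(D)$. The dot
product of complex vectors is bilinear. For $\omega>0$ the fields
$E,H\in H_{loc}(\curl,\R^3)$ solve
\begin{equation}\label{max}
\curl E-i\omega\mu H=J_\mu,\qquad \curl H+i\omega\ep E=J_\ep
\quad\text{in }\R^3
\end{equation}
with the Silver--M\"uller condition
\begin{equation}\label{rad}
\lim_{|x|\to\infty}\big(\sqrt{\mu_0}\,H\times x-\sqrt{\ep_0}\,|x|E\big)=0 .
\end{equation}
The matrices $\ep(x),\mu(x)$ are real, symmetric and positive definite.
Outside $\bar\Omega$ they equal $\ep_0I_3,\mu_0I_3$ with constants
$\ep_0,\mu_0>0$, and they may jump across $\partial\Omega$. The source
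$J=(J_\ep,J_\mu)$ is independent of $\omega$ and satisfies
\begin{equation}\label{source}
J\in L^2(\R^3;\R^6),\qquad \supp J\subset\Omega,\qquad
\Div J_\ep=\Div J_\mu=0 .
\end{equation}

The first result is uniqueness from data on a nonempty relatively open set
$\Gamma\subset\partial\Omega$.

\begin{theorem}\label{thm1}
Let $\ep,\mu$ be Lipschitz on $\bar\Omega$ and let $0\le K_*<K$. Then a
source satisfying \eqref{source} is uniquely determined by
\begin{equation}\label{data}
E(\cdot,\omega)\times\nu,\quad H(\cdot,\omega)\times\nu
\quad\text{on }\Gamma,\qquad K_*<\omega<K .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{IW}, which assumes in addition that
$\ep,\mu\in C^2(\bar\Omega)$, that $J_\ep,J_\mu\in H(\curl,\Omega)$, and
that $\ep=\lambda\mu$ for a scalar function $\lambda$.

The second result is increasing stability. Let
$\alpha\in L^\infty(\partial\Omega)$ with $\alpha\ge c>0$, and let
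$H_\tau=H-(H\cdot\nu)\nu$. The sizes of the absorbing data and of the
electric data are
\[
\varepsilon_0^2=\int_0^K\|E\times\nu-\alpha H_\tau\|_{(0)}^2(\partial\Omega)\,d\omega,
\qquad
\varepsilon_1^2=\int_0^K\|E\times\nu\|_{(1)}^2(\partial\Omega)\,d\omega .
\]

\begin{theorem}\label{thm2}
Let $\ep=\ep_0I_3$, $\mu=\mu_0I_3$ and $K,M>0$. Suppose that $J$ satisfies
\eqref{source} and $\|J\|_{(1)}(\Omega)\le M$. Then for $j=0,1$
\begin{equation}\label{stab}
\|J\|_{(0)}^2(\Omega)\le
C\left(\varepsilon_j^2+\frac{M^2}{1+K^2+K\mathcal L_j}\right),
\qquad \mathcal L_j=\max\Big\{0,\ln\frac{M}{\varepsilon_j}\Big\},
\end{equation}
where $C\ge1$ depends only on $d,c,\ep_0,\mu_0$ if $j=0$, and only on
$\Omega,\ep_0,\mu_0$ if $j=1$. Consequently
\begin{equation}\label{stabIW}
\|J\|_{(0)}^2(\Omega)\le
C'\left(\varepsilon_j^2+\frac{M^2}{1+K^{4/3}|\ln\varepsilon_j|^{2/3}}\right),
\end{equation}
with $C'=C$ when $\varepsilon_j\le1\le M$, and with $C'=C(1+|\ln M|)$ in
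all cases.
\end{theorem}

If $\varepsilon_j=0$, the fractions with numerator $M^2$ are read as $0$.
The two bounds \eqref{stabIW} are those of \cite[Theorem 1.2]{IW}, where
$K>1$ and, for $j=1$, $M$ bounds the $H^2$ norm of $J$. Two points about
the constants should be made. First, the statement in \cite{IW} does not
mention $M$ in its constant, but either a normalization or a dependence on
$M$ is unavoidable in \eqref{stabIW}; see Remark~\ref{remM}. Second, that
statement names only $d,\ep_0,\mu_0$, while the standing convention of
\cite{IW} and the boundary estimates quoted there allow dependence on
$\Omega$. For $j=1$ we use this convention.

For the Helmholtz equation, Eller and Valdivia \cite{EV} identified a
source by means of eigenfunctions of the Laplacian. Inhomogeneous media
were treated in \cite{ACTV} through analyticity in the wave number, and in
\cite{LZZ} through spectral expansions and resolvent bounds. Increasing
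stability for sources goes back to Bao, Lin and Triki \cite{BLT}. Cheng,
Isakov and Lu \cite{CIL} introduced the scheme of continuing a truncated
energy integral analytically, with a harmonic measure estimate. It was
combined with the spatial Fourier transform in \cite{LY,Si} and, for the
Maxwell system, in \cite{BLZ}. These three papers measure on a sphere, and
their data norms control the full Cauchy data. General domains and ordinary
Sobolev norms of a single trace were reached by Entekhabi and Isakov
\cite{EI} and then in \cite{IW}, through sharp estimates for hyperbolic
initial boundary value problems. The uniqueness proof in \cite{IW} also
passes to the time domain. It needs the analytic continuation of the
scattering solution and uniqueness for the lateral Cauchy problem.

Our uniqueness proof is in the spirit of \cite{EV,ACTV,LZZ}. Its
simplification is that a field with zero data has compact support. It can
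therefore be placed on a torus, where its dependence on $\omega$ is given
by an explicit series. Our stability proof starts from the classical fact
that the radiated power is the spectral density of the source, which was
recently applied to acoustic far-field data in \cite{QXZ}. We observe that
either kind of boundary data controls this power directly: the absorbing
data by completing a square, and the electric data by one integration by
parts. We then follow the scheme of \cite{CIL}, applied as in \cite{Si} to
the Fourier energy of the source. In place of harmonic measure we use
Bernstein ellipses, a familiar tool in extrapolation (see \cite{DT}).

Section~\ref{sec2} proves Theorem~\ref{thm1}. Section~\ref{sec3} contains
the continuation estimate. In Section~\ref{sec4} we bound the radiated
power and prove Theorem~\ref{thm2}. No result of \cite{IW} is used.

\section{Proof of uniqueness}\label{sec2}

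Apart from textbook facts, the only result we quote is unique continuation
at a fixed wave number. It is due to Nguyen and Wang \cite{NW} (see
\cite[Section 2]{BCT} for this formulation), and it is also an input to
\cite{IW}.

\begin{theorem}[\cite{NW}]\label{uc}
Let $O\subset\R^3$ be open and connected, and let
$\omega\in\R\setminus\{0\}$. Let $\ep,\mu$ be real symmetric matrices that
are bounded, Lipschitz and uniformly positive definite in $O$. If
$E,H\in L^2_{loc}(O)$ satisfy
$\curl E-i\omega\mu H=\curl H+i\omega\ep E=0$ in $O$ and vanish on a
nonempty open subset, then they vanish in $O$.
\end{theorem}

With $U=(E,H)$, the system \eqref{max} reads
\begin{equation}\label{DU}
DU=\omega\Lambda U+F,
\end{equation}
where
\[
DU=(i\curl H,-i\curl E),\qquad \Lambda U=(\ep E,\mu H),\qquad
F=(iJ_\ep,-iJ_\mu).
\]
Take a cube whose interior contains $\bar\Omega$, and identify opposite
faces to obtain a torus $\T$. Let $X\subset L^2(\T;\mathbb C^6)$ be the
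closed subspace of pairs of divergence-free fields with mean zero. We give
$X$ the inner product
$\langle W,Z\rangle=\int_\T\Lambda^{-1}W\cdot\bar Z$, whose norm is
equivalent to that of $L^2$.

\begin{lemma}\label{lemA}
There is a compact, injective, self-adjoint operator $A$ on
$(X,\langle\cdot,\cdot\rangle)$ such that, for $W,Z\in X$, the equation
$D\Lambda^{-1}W=Z$ holds on $\T$ if and only if $W=AZ$.
\end{lemma}

\begin{proof}
On the Fourier mode $e^{i\xi\cdot x}$ the operator $D$ acts by the real
symmetric matrix $(p,q)\mapsto(-\xi\times q,\xi\times p)$. For $\xi\ne0$
this matrix annihilates pairs parallel to $\xi$, and its square is
$|\xi|^2$ on pairs orthogonal to $\xi$. Hence $D=D\Pi$, where $\Pi$ is the
$L^2$-orthogonal projection onto $X$, and on $X$ the operator $D$ has a
compact inverse $S$ that is self-adjoint in $L^2$. So $D\Lambda^{-1}W=Z$
means $BW=SZ$, where $B=\Pi\Lambda^{-1}|_X$. Since
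$(BW,Z)_{L^2}=\langle W,Z\rangle$, the bounded operator $B$ is coercive and
thus invertible. Put $A=B^{-1}S$. It is compact and injective, and it is
self-adjoint because $\langle AW,Z\rangle=(SW,Z)_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By linearity we may assume that the data \eqref{data} vanish, and we must
show that $F=0$.

Let $K_*<\omega<K$. Choose an open ball $Q$ centered on $\Gamma$ with
$Q\cap\partial\Omega\subset\Gamma$. Consider the field equal to $U$ outside
$\bar\Omega$ and to $0$ in $\Omega$. As the tangential traces vanish on
$\Gamma$, it solves the source-free system with coefficients $\ep_0,\mu_0$
in the connected open set $Q\cup(\R^3\setminus\bar\Omega)$. It is zero in
$Q\cap\Omega$, so Theorem~\ref{uc} gives $U=0$ outside $\bar\Omega$. In
particular \eqref{DU} holds on $\T$.

A compactly supported divergence-free field $f$ has mean zero, since
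$\int f_n=\int f\cdot\nabla x_n=0$. Hence $F\in X$, and also
$W:=\Lambda U=\omega^{-1}(DU-F)\in X$. By Lemma~\ref{lemA},
$W=A(\omega W+F)$. Let $1/\omega_l$ be the distinct eigenvalues of $A$, so
that the $\omega_l$ are real and nonzero and $|\omega_l|\to\infty$. Write
$F=\sum_lF_l$ with $AF_l=F_l/\omega_l$. Projecting the equation for $W$ on
the eigenspaces, we find
\begin{equation}\label{series}
W(\cdot,\omega)=\sum_l\frac{F_l}{\omega_l-\omega},
\qquad \omega\in(K_*,K)\setminus\{\omega_l\}_l .
\end{equation}
This orthogonal series defines a meromorphic function of
$\omega\in\mathbb C$ with values in $X$. Its restriction to
$\T\setminus\bar\Omega$ vanishes on an interval of $\omega$, hence for all
$\omega$. Taking residues, we see that every $F_l$ vanishes outside
$\bar\Omega$.

By Lemma~\ref{lemA}, $U_l=\Lambda^{-1}F_l$ satisfies
$DU_l=\omega_l\Lambda U_l$. Since $U_l=0$ outside $\bar\Omega$, the
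equation remains true if we change the coefficients there, as is done in
\cite{BCT}. Replace them by symmetric Lipschitz extensions of
$\ep|_{\bar\Omega}$ and $\mu|_{\bar\Omega}$. These are uniformly positive
definite in a connected open neighborhood of $\bar\Omega$, and
Theorem~\ref{uc} in this neighborhood gives $U_l=0$. Thus every $F_l$ is
zero, and $F=0$.
\end{proof}

\section{Quantitative analytic continuation}\label{sec3}

We turn to Theorem~\ref{thm2}. Let
$\hat J(\xi)=(2\pi)^{-3/2}\int e^{-i\xi\cdot x}J(x)\,dx$, and put
\[
m=\|J\|_{(0)}(\Omega),\qquad N(k)=\int_{|\xi|<k}|\hat J(\xi)|^2\,d\xi .
\]
Plancherel's theorem and the bound $\|\nabla J\|_{(0)}(\R^3)\le M$ give
\begin{equation}\label{tail}
m^2-k^{-2}M^2\le N(k)\le m^2,\qquad k>0 .
\end{equation}
Using polar coordinates and the formula
\begin{equation}\label{sphere}
\frac1{4\pi}\int_{S^2}e^{i\theta\cdot\eta}\,d\theta=\frac{\sin|\eta|}{|\eta|},
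\qquad\eta\in\R^3,
\end{equation}
we obtain
\begin{equation}\label{Nprime}
N'(k)=k^2\int_{S^2}|\hat J(k\theta)|^2\,d\theta
=\frac{k}{2\pi^2}\int_\Omega\int_\Omega
\frac{\sin(k|x-y|)}{|x-y|}\,J(x)\cdot J(y)\,dx\,dy .
\end{equation}

\begin{lemma}\label{lemcont}
If $0<K<k$, then $N(k)^2\le N(K)\,m^2\exp(8dk^2/K)$.
\end{lemma}

\begin{proof}
By \eqref{Nprime} and $N(0)=0$, the function $N$ extends to an odd entire
function. Since $|\sin\zeta|\le|\zeta|e^{|\zeta|}$ and
$(\int|J|)^2\le d^3m^2$, integration of \eqref{Nprime} from $0$ to
$z\in\mathbb C$ gives
\[
|N(z)|\le\frac{(d|z|)^3}{6\pi^2}\,e^{d|z|}m^2\le m^2e^{2d|z|}.
\]
Let $z(w)=\frac K2(w+w^{-1})$, and choose $r>1$ with $z(r)=k$. Then
$r\le 2k/K$. On $|w|=1$ we have $z(w)\in[-K,K]$, so $|N(z(w))|\le N(K)$.
On $|w|=r^2$ we have $|z(w)|\le Kr^2\le4k^2/K$, so
$|N(z(w))|\le m^2\exp(8dk^2/K)$. Now apply Hadamard's three circles theorem
to $N(z(w))$ with the radii $1,r,r^2$.
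\end{proof}

\section{Radiated power and increasing stability}\label{sec4}

It is enough to prove \eqref{stab} for $\ep_0=\mu_0=1$. Indeed,
$\sqrt{\ep_0}E$ and $\sqrt{\mu_0}H$ solve the system with unit
coefficients, wave number $\omega\sqrt{\ep_0\mu_0}$ and source
$(\sqrt{\mu_0}J_\ep,\sqrt{\ep_0}J_\mu)$. This substitution multiplies
$\alpha,K,M,\varepsilon_j$ by constants depending on $\ep_0,\mu_0$. It
changes $\mathcal L_j$ by a bounded amount, and hence
$1+K^2+K\mathcal L_j$ by a bounded factor.

So let $\ep_0=\mu_0=1$. By \eqref{max} and \eqref{source}, $E$ and $H$ are
divergence-free and
\[
-(\Delta+\omega^2)E=i\omega J_\ep+\curl J_\mu,\qquad
-(\Delta+\omega^2)H=-i\omega J_\mu+\curl J_\ep .
\]
Condition \eqref{rad} implies the Sommerfeld condition for their components
\cite[Chapter 6]{CK}. Therefore, with $G(x)=e^{i\omega|x|}/(4\pi|x|)$,
\begin{equation}\label{rep}
E=i\omega\,G*J_\ep+\curl(G*J_\mu),\qquad
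H=-i\omega\,G*J_\mu+\curl(G*J_\ep).
\end{equation}
These fields lie in $H^2_{loc}(\R^3)$ and are smooth off $\supp J$, in
particular near $\partial\Omega$. We call
\[
P(\omega)=\Re\int_{\partial\Omega}(\nu\times E)\cdot\bar H\,dS
\]
the radiated power.

\begin{lemma}\label{lemP}
For $\omega>0$ we have $P(\omega)=\frac\pi2N'(\omega)$.
\end{lemma}

\begin{proof}
Since $J$ is real, \eqref{max} gives Poynting's identity
\[
\Div(E\times\bar H)=i\omega(|H|^2-|E|^2)+J_\mu\cdot\bar H-J_\ep\cdot E ,
\]
and so $P=\Re\int_\Omega(J_\mu\cdot H-J_\ep\cdot E)$. Insert \eqref{rep}.
The two terms containing a curl cancel, because $\curl$ and convolution
with $G$ commute and are both symmetric for the bilinear pairing
$\int f\cdot g$. What remains is $\Re\big(-i\omega\int J\cdot(G*J)\big)$,
and by \eqref{Nprime} this equals $\frac\pi2N'(\omega)$.
\end{proof}

Next we bound $P$ by the data. Let $\rho(x)=\dist(x,\Omega)$ and
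$V=\{0<\rho<\delta\}$. Since $\partial\Omega\in C^2$, we can fix $\delta>0$
so small that $(y,s)\mapsto y+s\nu(y)$ is a $C^1$ diffeomorphism of
$\partial\Omega\times[0,\delta]$ onto $\bar V$, that $\rho\in C^2(\bar V)$,
and that $\rho=s$ and $\nabla\rho=\nu(y)$ at the point $y+s\nu(y)$; see
\cite[Section 14.6]{GT}.

\begin{lemma}\label{lemdata}
For all $\omega>0$, with $C$ depending only on $\Omega$,
\begin{align}
P(\omega)&\le\frac1{4c}\,\|E\times\nu-\alpha H_\tau\|_{(0)}^2(\partial\Omega),
\label{P0}\\
P(\omega)&\le C\,\|E\times\nu\|_{(1)}(\partial\Omega)\;\|(E,H)\|_{(0)}(V).
\label{P1}
\end{align}
\end{lemma}

\begin{proof}
At almost every point of $\partial\Omega$,
\[
4\alpha\,\Re\big((\nu\times E)\cdot\bar H\big)
=|E\times\nu-\alpha H_\tau|^2-|E\times\nu+\alpha H_\tau|^2 .
\]
Drop the last term, divide by $4\alpha$ and integrate. This proves
\eqref{P0}.

For \eqref{P1} we test the equations against a standing wave of geometrical
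optics. Define $a,b\in C^1(\bar V)$ by
\[
a(y+s\nu(y))=(1-s/\delta)\,(E\times\nu)(y),\qquad b=\nabla\rho\times a .
\]
Then $\nabla\rho\times b=-a$ in $V$, $b=E_\tau$ on $\partial\Omega$, and
\begin{equation}\label{ab}
\|a\|_{(1)}(V)+\|b\|_{(1)}(V)\le C\|E\times\nu\|_{(1)}(\partial\Omega).
\end{equation}
Put $u=\cos(\omega\rho)\,b$ and $v=-i\sin(\omega\rho)\,a$. When the Maxwell
operator is applied to $(u,v)$, the terms with a factor $\omega$ cancel:
\[
\curl u-i\omega v=\cos(\omega\rho)\curl b,\qquad
\curl v+i\omega u=-i\sin(\omega\rho)\curl a .
\]
In $V$ we have $\curl\bar E=-i\omega\bar H$ and $\curl\bar H=i\omega\bar E$,
so
\begin{align*}
\Div(u\times\bar H+\bar E\times v)
&=(\curl u-i\omega v)\cdot\bar H-(\curl v+i\omega u)\cdot\bar E\\
&=\cos(\omega\rho)\curl b\cdot\bar H+i\sin(\omega\rho)\curl a\cdot\bar E .
\end{align*}
On $\{\rho=\delta\}$ both $u$ and $v$ vanish, while $u=E_\tau$ and $v=0$ on
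$\partial\Omega$. Hence the integral of the left side over $V$ is
$-\int_{\partial\Omega}(\nu\times E)\cdot\bar H\,dS$. The Cauchy--Schwarz
inequality and \eqref{ab} now give \eqref{P1}.
\end{proof}

The last factor in \eqref{P1} is controlled by the classical local energy
bound in free space. We include its proof, which combines Huygens'
principle with Plancherel's theorem as in \cite{CIL,EI}.

\begin{lemma}\label{lemloc}
We have $\int_0^\infty\|(E,H)\|_{(0)}^2(V)\,d\omega\le Cm^2$, with $C$
depending only on $\Omega$.
\end{lemma}

\begin{proof}
Let $T=d+\delta$. By \eqref{rep} it suffices to show that, for scalar
$g\in L^2(\Omega)$,
\begin{equation}\label{loc}
\int_0^\infty\Big(\|\omega\,G*g\|_{(0)}^2(V)+\|\nabla(G*g)\|_{(0)}^2(V)\Big)d\omega
\le2\pi T\,\|g\|_{(0)}^2(\Omega).
\end{equation}
By density and Fatou's lemma we may take $g\in C_0^\infty(\Omega)$. Put
$w(x,t)=\frac t{4\pi}\int_{S^2}g(x+t\theta)\,d\theta$. By \eqref{sphere},
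$\hat w(\xi,t)=|\xi|^{-1}\sin(t|\xi|)\,\hat g(\xi)$, so
$\int_{\R^3}(|\partial_tw|^2+|\nabla w|^2)\,dx=\|g\|_{(0)}^2(\Omega)$ for
every $t$. For $x\in V$, $w(x,t)$ vanishes at $t=0$ and for $t\ge T$, and
polar coordinates give $G*g(x)=\int_0^Te^{i\omega t}w(x,t)\,dt$. Thus in $V$
\[
-i\omega\,G*g=\int_0^Te^{i\omega t}\partial_tw\,dt,\qquad
\nabla(G*g)=\int_0^Te^{i\omega t}\nabla w\,dt ,
\]
and \eqref{loc} follows from Plancherel's theorem in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemma~\ref{lemP}, $N(K)=\frac2\pi\int_0^KP\,d\omega$. We claim that
\begin{equation}\label{low}
N(K)\le C_j\,\varepsilon_j\,m,\qquad j=0,1,
\end{equation}
where $C_0=(2\pi c)^{-1/2}$ and $C_1$ depends only on $\Omega$. For $j=0$,
\eqref{P0} gives $N(K)\le C_0^2\varepsilon_0^2$, and we take the geometric
mean with $N(K)\le m^2$. For $j=1$, use \eqref{P1}, the Cauchy--Schwarz
inequality in $\omega$, and Lemma~\ref{lemloc}.

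We may assume $m>0$. Put $k=2M/m$. Then $k\ge2$, and $N(k)\ge m^2/2$ by
\eqref{tail}.

If $k\le K$, then $m^2/2\le N(K)\le C_j\varepsilon_jm$. So
$m\le2C_j\varepsilon_j$, and \eqref{stab} holds.

If $k>K$, then Lemma~\ref{lemcont} and \eqref{low} give
$m^4/4\le C_j\varepsilon_jm^3\exp(8dk^2/K)$. Hence $\varepsilon_j>0$ and,
since $k\le k^2/K$,
\[
\frac M{\varepsilon_j}=\frac{km}{2\varepsilon_j}
\le2C_jk\exp(8dk^2/K)\le\exp\big((2C_j+8d)k^2/K\big).
\]
Thus $K\mathcal L_j\le(2C_j+8d)k^2$, and so
\[
1+K^2+K\mathcal L_j\le(2+2C_j+8d)\,k^2=4(2+2C_j+8d)\,\frac{M^2}{m^2}.
\]
This proves \eqref{stab} in the second case too.

To deduce \eqref{stabIW}, for any $\ep_0,\mu_0$, write
$\mathcal E=|\ln\varepsilon_j|$ and note that
\[
K^{4/3}\mathcal E^{2/3}=(K^2)^{1/3}(K\mathcal E)^{2/3}\le K^2+K\mathcal E .
\]
If $\varepsilon_j\le1\le M$, then $\mathcal E\le\mathcal L_j$, so $C'=C$
works. In general, either $\varepsilon_j\ge M\ge m$ and there is nothing to
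prove, or $\mathcal E\le\mathcal L_j+|\ln M|$. In the latter case
$1+K^2+K\mathcal E\le(1+|\ln M|)(1+K^2+K\mathcal L_j)$.
\end{proof}

\begin{remark}\label{remM}
No constant $C'$ independent of $M$ makes \eqref{stabIW} true for all
$M>0$. Otherwise we could apply it to $tJ$ and $tM$, divide by $t^2$ and
let $t\to0$. This would give $m^2\le C'\varepsilon_j^2$ for all smooth
sources satisfying \eqref{source}, with $K$ fixed. Now take an
$L^2$-orthonormal sequence of such sources, supported in one closed ball in
$\Omega$. It tends weakly to zero. The kernels in \eqref{rep} are smooth
for $x$ near $\partial\Omega$, $y$ in the ball and $0\le\omega\le K$. So
$\varepsilon_j\to0$ while $m=1$, a contradiction.
\end{remark}

\section{Conclusion and discussion}

We have obtained both theorems of \cite{IW} without the time-dependent
Maxwell system. In \cite{IW} the relation $\ep=\lambda\mu$ serves to
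guarantee uniqueness in the lateral Cauchy problem for that system. Our
proof does not meet this problem, and says nothing about it. The regularity
of the medium enters only through Theorem~\ref{uc}. The proof also shows
that $(K_*,K)$ may be replaced by any set of positive wave numbers with a
finite accumulation point, since the identity theorem still applies to the
series \eqref{series}.

In the stability proof the boundary data are used only to obtain
\eqref{low}. For absorbing data the underlying bound \eqref{P0} holds at
each wave number and does not depend on the shape of $\Omega$. For electric
data, \eqref{P1} uses tangential derivatives of $E\times\nu$ but no factor
of $\omega$, which is what the definition of $\varepsilon_1$ requires. It
is asked in \cite{IW} whether the $L^2$ norm of $E\times\nu$ would suffice.
Our argument does not give \eqref{stab} in that norm.

\end{document}
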